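\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Noetherianity for powers of GL-varieties up to an arbitrary permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, countable powers of a $\GL$-variety are known to be topologically Noetherian up to $\Sym\times\GL$. We determine all permutation groups that can take the place of $\Sym$ in this statement. The answer is a well-quasi-order condition on the group. It is the same in every characteristic and for every $\GL$-variety with at least three points. The main tool is a semicontinuous ordinal invariant of families of tensor varieties, which replaces leading monomials.
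\end{abstract}

\maketitle

\section{Introduction}

\subsection{Powers of GL-varieties}
Draisma proved that descending chains of $\GL$-stable closed subsets of a $\GL$-variety $Z$ stabilise \cite{Dra}. Chiu, Danelon, Draisma, Eggermont and Farooq extended this to infinite powers: in characteristic zero, $Z^\NN$ is topologically $\Sym\times\GL$-Noetherian \cite[Theorem 1.1]{CDDEF}.

Their theorem applies to conditions on a family of tensors that are invariant under all permutations of the family. It does not apply when the tensors are indexed by a linear order, or by the leaves of a tree, and the conditions respect only that structure. So let $H$ be any group of permutations of a set $\Omega$. We ask when $Z^\Omega$ is topologically $H\times\GL$-Noetherian.

\subsection{Our result: an exact criterion}
For a finite set $F\subseteq\Omega$, let $H_F$ be its pointwise stabiliser. Consider the following condition on $H$.
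\begin{itemize}
\item[$(\star)$] For every finite $F\subseteq\Omega$ and every sequence $A_1,A_2,\ldots$ of finite subsets of $\Omega$, there exist $i<j$ and $g\in H_F$ with $gA_i\subseteq A_j$.
\end{itemize}

\begin{thm}[Main Theorem]\label{thm:main}
Let $Z$ be a $\GL$-variety over an infinite field of any characteristic, and let $H$ be a group of permutations of a set $\Omega$. If $H$ satisfies $(\star)$, then $Z^\Omega$ is topologically $H\times\GL$-Noetherian. If $Z$ has at least three points, then the converse holds as well.
\end{thm}

Thus the powers $Z^\Omega$ of all $\GL$-varieties are Noetherian as soon as the space $\{0,1,2\}^\Omega$ of three-colourings is $H$-Noetherian.

\begin{ex}
Dickson's lemma gives $(\star)$ for $\Sym$ on $\NN$ and for the group $\Aut(\QQ)$ of order-preserving bijections of $\QQ$. Next, finite rooted binary trees, viewed as structures on their sets of leaves, have a Fra\"iss\'e limit $\Omega$. Its automorphism group satisfies $(\star)$ by Kruskal's theorem. Hence every closed, $\GL$-invariant condition on tensors placed at the leaves of this tree, invariant under its automorphisms, is defined by finitely many orbits of equations.
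\end{ex}

\begin{ex}
Cycles of different lengths show that $(\star)$ fails for $\Sym$ acting on pairs, and for the automorphism group of the Rado graph.
\end{ex}

\subsection{A generalisation: several factors and smaller symmetries}
The group $\GL$ can be made smaller too, and there is a version for the monoid $\mathrm{Inc}$ of strictly increasing maps $\NN\to\NN$, which acts on $Z^\NN$ by passing to subsequences.

\begin{thm}\label{thm:main2}
Let $Z_1,\ldots,Z_k$ be $\GL$-varieties over an algebraically closed field. Let $\Gamma$ be $\GL$, the infinite symplectic group or, in characteristic different from $2$, the infinite orthogonal group. For each $i$, let $(H_i,\Omega_i)$ be a permutation group satisfying $(\star)$, or the pair $(\mathrm{Inc},\NN)$. Then $Z_1^{\Omega_1}\times\cdots\times Z_k^{\Omega_k}$ is topologically $H_1\times\cdots\times H_k\times\Gamma$-Noetherian.
\end{thm}

\subsection{Relation to existing literature}
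The case of Theorem~\ref{thm:main2} with characteristic zero and all $H_i=\Sym$ is proved in \cite{CDDEF} for $\Gamma=\GL$, and by Danelon \cite{Dan} for the other two groups. Like Danelon, we pass from $\GL$ to those groups by the method of Eggermont and Snowden \cite{ES}.

For finite-dimensional $Z$, Noetherianity up to $\mathrm{Inc}$ follows from leading monomials and Higman's lemma \cite{Coh,HS}. Ghosh and Lasota extended that argument to linearly ordered index structures whose labelled finite subsets are well-quasi-ordered \cite{GL}. These results concern ideals. Ours is set-theoretic, and in positive characteristic it has to be, even for a one-point set $\Omega$ \cite{Gan}. We say nothing about ideals in characteristic zero.

In place of leading monomials we use ordinal invariants that we call gauges. Their construction incorporates Draisma's embedding argument \cite{Dra}, and the way we iterate them is modelled on the lex game of Felszeghy, R\'ath and R\'onyai \cite{FRR}.

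Iterating requires linear orders and ordinal labels on the index sets, and $(\star)$ mentions neither. Supplying them is a problem of the kind raised by Pouzet. For hereditary classes of graphs, see Dumas and Lopez \cite{DL} and Duron, M\"ahlmann and Toru\'nczyk \cite{DMT}, whose route also passes through monadic NIP and decompositions of bounded width. We need a version for permutation groups, and prove it using a theorem of Braunfeld and Laskowski \cite{BL}, Thomas's exchange argument \cite{Tho} in the form used by Geelen, Gerards and Whittle \cite{GGW}, and the lemma on trees of Robertson and Seymour \cite{RS}.

\subsection{Organisation of this paper}
Section~\ref{sec:gauges} defines gauges and shows how they detect strict inclusions in a power of a polynomial functor. Section~\ref{sec:construct} proves the Gauge Theorem~\ref{thm:gauge}, which says that they exist. Section~\ref{sec:order} is independent of these two sections and proves the Ordering Theorem~\ref{thm:order}. Section~\ref{sec:proof} combines the two theorems.

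\subsection{Notation and conventions}
\begin{itemize}
\item The ground field $K$ is infinite. In Sections~\ref{sec:gauges} and~\ref{sec:construct} it is algebraically closed, and points are $K$-points.
\item Polynomial functors are endofunctors of finite-dimensional vector spaces of bounded degree, as in \cite{Dra}. They form an abelian category in which each object has finite length and is the direct sum of its homogeneous parts $P_e$. We abbreviate $P(\phi)p$ to $\phi p$. We work in a skeleton, so that these functors form a set.
\item A $\GL$-variety is a reduced, $\GL$-stable, closed subscheme of the affine scheme $P_\infty=\varprojlim_n P(K^n)$ for some $P$. Powers are products of $K$-schemes.
\item A space is topologically $G$-Noetherian if its $G$-stable closed subsets satisfy the descending chain condition.
\item An infinite sequence in a quasi-order is \emph{bad} if there are no $i<j$ with $x_i\le x_j$. A \emph{wqo} is a quasi-order without bad sequences.
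\end{itemize}

\section{Closed subsets and gauges}\label{sec:gauges}

\subsection{Closed subsets}
A \emph{closed subset} $X$ of a polynomial functor $P$ consists of closed subsets $X(V)\subseteq P(V)$ such that $\phi X(V)\subseteq X(V')$ for all linear maps $\phi:V\to V'$. For a vector space $U$, put $(\Sh_UP)(V)=P(U\oplus V)$, and similarly for $X$. We use two facts from \cite[Theorem 1 and Lemma 14]{Dra}.
\begin{itemize}
\item The closed subsets of $P$ satisfy the descending chain condition.
\item If $P$ has degree $d\geq1$, then so does $\Sh_UP$, and the natural inclusion $P\to\Sh_UP$ is an isomorphism on the parts of degree $d$.
\end{itemize}
We regard a closed subset $X\subseteq Y\oplus P$ as a family over the polynomial functor $Y$. For a morphism $\alpha:Y'\to Y$ of polynomial functors, $\alpha^*X$ denotes the preimage of $X$ in $Y'\oplus P$.

\subsection{Gauges}
\begin{de}
Let $Y_0$ and $P$ be polynomial functors, and let $E$ be a collection of arbitrary subsets $E(V)\subseteq Y_0(V)\oplus P(V)$. A \emph{gauge on $E$} assigns an ordinal $\ell_\beta(X,y)$ to each morphism $\beta:Y\to Y_0$, each closed $X\subseteq Y\oplus P$ and each $y\in Y(V)$, subject to the following conditions.
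\begin{itemize}
\item[(G1)] For each $\gamma$, the points $y$ with $\ell_\beta(X,y)\ge\gamma$ form a closed subset of $Y$.
\item[(G2)] If $\alpha:Y'\to Y$ and $X'\subseteq\alpha^*X$, then $\ell_{\beta\alpha}(X',y')\le\ell_\beta(X,\alpha y')$.
\item[(G3)] If $X'\subseteq X$, and some $(y,z)\in X\sm X'$ has $(\beta y,z)\in E$, then $\ell_\beta(X',y)<\ell_\beta(X,y)$.
\end{itemize}
When $Y_0=0$ and $E=P$, we speak of a \emph{gauge on $P$} and omit $\beta$.
\end{de}

The value at $y$ may depend on the whole family $X$, and not only on its fibre over $y$. Any well-ordered set will do as the set of values. In particular, we may use pairs of ordinals in the lexicographic order. If $\ell$ and $m$ satisfy (G1), then so does $(\ell,m)$, because
\[\{(\ell,m)\ge(\gamma,\delta)\}=\{\ell\ge\gamma+1\}\cup\bigl(\{\ell\ge\gamma\}\cap\{m\ge\delta\}\bigr).\]
It follows that gauges on $E$ and $E'$ combine to a gauge on $E\cup E'$. Also, the minimum of any family of functions satisfying (G1) satisfies (G1).

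\subsection{Standard labellings}
Suppose that $\ell$ is a gauge on $P$. For a closed $X\subseteq Y\oplus P$ and an ordinal $\gamma$, define the closed subset
\[\Delta_\gamma X=\overline{\operatorname{pr}_YX}\cap\{y\mid\ell(X,y)\ge\gamma\}\subseteq Y.\]
Let $A=\{a_1<\cdots<a_n\}$ be a finite linearly ordered set. A \emph{labelling} of $A$ is a map $\lambda$ from $A$ to the ordinals. For a closed $X\subseteq P^A$ we eliminate the factors one by one, starting with the last, and obtain a closed subset $\Delta_{\lambda(a_1)}\cdots\Delta_{\lambda(a_n)}X$ of the zero functor. We call $\lambda$ \emph{standard} for $X$ if this subset is nonempty.

\begin{prop}\label{prop:standard}
\begin{enumerate}
\item If $X'\subsetneq X\subseteq P^A$ are closed, then some labelling is standard for $X$ but not for $X'$.
\item Let $\iota:A\to B$ be an order-preserving injection such that the projection $P^B\to P^A$ maps the closed subset $X_B$ into the closed subset $X_A$. If $\mu$ is standard for $X_B$ and $\lambda\le\mu\circ\iota$ pointwise, then $\lambda$ is standard for $X_A$.
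\end{enumerate}
\end{prop}

\begin{proof}
If $X'\subsetneq X\subseteq Y\oplus P$, choose $(y,z)\in X\sm X'$ and put $\gamma=\ell(X,y)$. Then $\Delta_\gamma X'\subsetneq\Delta_\gamma X$ by (G2) and (G3). Iterating gives (1), since the zero functor has only two closed subsets.

For (2), use induction on $|B|$, and let $b$ be the last element of $B$. If $b=\iota(a)$, then by (G2) the projection maps $\Delta_{\mu(b)}X_B$ into $\Delta_{\lambda(a)}X_A$. If $b\notin\iota(A)$, then it maps $\Delta_{\mu(b)}X_B\subseteq\overline{\operatorname{pr}X_B}$ into $X_A$. In both cases the induction hypothesis applies.
\end{proof}

\section{Constructing gauges}\label{sec:construct}

\subsection{The Gauge Theorem}
\begin{thm}[Gauge Theorem]\label{thm:gauge}
Every polynomial functor has a gauge.
\end{thm}

The proof is by induction on the degree of the functor and then on the length of its top-degree part. We begin in degree zero.

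\begin{lm}\label{lm:constant}
The constant functor $K^n$ has a gauge.
\end{lm}

\begin{proof}
The Hilbert polynomials of closed subschemes of $\PP^n$ are well-ordered by eventual domination. Indeed, by Macaulay's theorem a strictly decreasing sequence of them is realised by lex-segment ideals, and these define a strictly decreasing chain of subschemes.

For $X\subseteq Y\oplus K^n$, let $I_X(V)\subseteq K[Y(V)][x_0,\ldots,x_n]$ be generated by the forms $f$ in $x_0,\ldots,x_n$ with $f(y;1,z)=0$ for all $(y,z)\in X(V)$. Let $I_{X,y}\subseteq K[x_0,\ldots,x_n]$ be its specialisation at $y$, and let $\ell(X,y)$ be the Hilbert polynomial of the subscheme defined by $I_{X,y}$.

For fixed $V$, each value of the Hilbert function is upper semicontinuous in $y$, and only finitely many Hilbert functions occur, by generic freeness. So $\ell$ is upper semicontinuous on $Y(V)$. Pulling back forms gives $I_{X,\phi y}\subseteq I_{X,y}$ for a linear map $\phi$, so that $\ell(X,\phi y)\ge\ell(X,y)$. This proves (G1). In the same way $I_{X,\alpha y'}\subseteq I_{X',y'}$, which proves (G2). In (G3), the point $(1:z)$ is a zero of $I_{X,y}$ but not of the larger ideal $I_{X',y}$. A proper closed subscheme has a strictly smaller Hilbert polynomial.
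\end{proof}

\subsection{A key proposition}
From now on $P$ has degree $d\ge1$ and $R$ is a simple subfunctor of $P_d$. By induction, $P/R$ and all functors $(\Sh_UP)/R$ have gauges. We write $\pi$ for every quotient map by $R$.

For a closed $W\subseteq Y_0\oplus P$, let $W^\flat$ be the largest closed subset of $Y_0\oplus P/R$ with $\pi^{-1}(W^\flat)\subseteq W$. It exists because taking preimages under a linear surjection commutes with closure. For the same reason,
\begin{equation}\label{eq:flat}
X\subseteq\beta^*W\quad\Longrightarrow\quad X^\flat\subseteq\beta^*W^\flat.
\end{equation}

\begin{prop}\label{prop:key}
For every closed $W\subseteq Y_0\oplus P$, the set $E_W=W\sm\pi^{-1}(W^\flat)$ has a gauge.
\end{prop}

\begin{proof}
We use Noetherian induction on $W$. If each $W(V)$ is invariant under translation by $R(V)$, then $E_W$ is empty and the zero function is a gauge. Otherwise, fix $U$ such that $W(U)$ is not invariant.

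\emph{Step 1: an additive derivative.} For $f$ in the ideal $I$ of $W(U)$, expand
\[f(w+tv)=\sum_j t^jf_j(w;v),\qquad v\in R(U).\]
Let $q\ge1$ be minimal such that $f_q$ does not vanish identically on $W(U)\times R(U)$ for some $f\in I$, and fix such an $f$. For $j<q$ we have $f_j(\,\cdot\,;v')\in I$. So for $w\in W(U)$, minimality of $q$ gives
\[f(w+tv+tv')=\sum_jt^jf_j(w+tv;v')\equiv t^q\bigl(f_q(w;v)+f_q(w;v')\bigr)\pmod{t^{q+1}}.\]
Thus, for $w\in W(U)$, the form $f_q(w;\,\cdot\,)$ is additive and homogeneous, and its zero set is a linear subspace of $R(U)$.

Choose $v_0$ with $h=f_q(\,\cdot\,;v_0)\notin I$, and define a proper closed subset of $W$ by
\[W_1(V)=\{w\in W(V)\mid h(\phi w)=0\text{ for all }\phi:V\to U\}.\]
We have $E_W\subseteq E_{W_1}\cup(W\sm W_1)$, so it suffices to construct a gauge on $W\sm W_1$.

\emph{Step 2: an embedding.} Let $\beta:Y\to Y_0$ be given. Put $T=Y\oplus P$ and $\widetilde W=\beta^*W$, and pull back $f$ and $h$ to $T(U)$. For $w\in T(U\oplus V)$, let $w_0$ be its projection to $T(U)$; it depends only on $\pi(w)$. Let $O\subseteq T(U\oplus V)/R(V)$ be the locally closed set on which $w_0\in\widetilde W(U)$ and $h(w_0)\ne0$. We claim that
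\begin{equation}\label{eq:embed}
\pi:\widetilde W(U\oplus V)\cap\pi^{-1}(O)\longrightarrow O
\end{equation}
is injective and closed.

For $\psi:V\to U$, put $w_t=T(1_U+t\psi)w\in T(U)$, and let $F_\psi(w)$ be the coefficient of $t^{dq}$ in $f(w_t)$. It vanishes on $\widetilde W(U\oplus V)$. For $v\in R(V)$ we have $(w+v)_t=w_t+t^d\psi v$, and hence
\[F_\psi(w+v)=f_q(w_0;\psi v)+\sum_{j<q}[t^{d(q-j)}]\,f_j(w_t;\psi v).\]
The sum has degree less than $q$ in $v$, and it vanishes if $w\in\widetilde W(U\oplus V)$. If $v\ne0$, then the vectors $\psi v$ span $R(U)$, as $R$ is simple. So by Step~1, over $O$ the forms $v\mapsto f_q(w_0;\psi v)$ have no common zero other than $0$. Injectivity follows. Next, identify $\pi^{-1}(O)$ with $O\times R(V)$ by a linear splitting. The homogenised equations $F_\psi$ have no common zeros at infinity, so the domain of \eqref{eq:embed} is closed in $O\times\PP(K\oplus R(V))$. This proves the claim.

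\emph{Step 3: the gauge.} Let $\ell'$ be a gauge on $Q=(\Sh_UP)/R$. For a closed $X\subseteq T$, let $X^\sharp\subseteq\Sh_UY\oplus Q$ be the closure of $\pi(\Sh_U(X\cap\widetilde W))$. For $\phi:V\to U$ put $\hat\phi=(\phi,1_V):V\to U\oplus V$, and define
\[m_\beta(X,y)=\min_{\phi\in\Hom(V,U)}\ell'(X^\sharp,\hat\phi y).\]
The set $\{m_\beta\ge\gamma\}$ is closed in each $Y(V)$. It is preserved by linear maps $\psi$, because $\hat\phi\psi=(1_U\oplus\psi)\widehat{\phi\psi}$. This is (G1). Condition (G2) is inherited from $\ell'$, since $X'\subseteq\alpha^*X$ implies $X'^\sharp\subseteq(\Sh_U\alpha)^*X^\sharp$.

For (G3), let $(y,z)\in X\sm X'$ with $(\beta y,z)\in W\sm W_1$. The minimum defining $m_\beta(X,y)$ is attained on a nonempty open set of maps $\phi$, and $h(\phi(y,z))\ne0$ on another. Choose $\phi$ in both, and put $w=\hat\phi(y,z)$. Then $w\in(X\cap\widetilde W)(U\oplus V)$ and $\pi(w)\in O$. Also $w\notin X'(U\oplus V)$, because $w$ projects to $(y,z)$. Now $X'^\sharp(V)$ lies in the closed set $\{w_0\in\widetilde W(U)\}$, in which $O$ is open. So Step~2 gives $\pi(w)\in X^\sharp\sm X'^\sharp$, and
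\[m_\beta(X',y)\le\ell'(X'^\sharp,\hat\phi y)<\ell'(X^\sharp,\hat\phi y)=m_\beta(X,y).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauge}}
\begin{proof}
Fix a gauge $\bar\ell$ on $P/R$, and a gauge $m^W$ on $E_W$ for every $Y_0$ and every closed $W\subseteq Y_0\oplus P$. A \emph{bound} for a closed $X\subseteq Y\oplus P$ is such a $W$ together with a morphism $\beta:Y\to Y_0$ satisfying $X\subseteq\beta^*W$. For instance, $(X,1_Y)$ is a bound. Define
\[\ell(X,y)=\min_{(W,\beta)}\bigl(\bar\ell(\beta^*W^\flat,y),\ m^W_\beta(X,y)\bigr),\]
where the minimum is lexicographic and runs over all bounds for $X$.

Condition (G1) passes to pairs and to minima. If $X'\subseteq\alpha^*X$, then a bound $(W,\beta)$ for $X$ gives the bound $(W,\beta\alpha)$ for $X'$, and neither entry increases. This is (G2).

For (G3), let $(y,z)\in X\sm X'$, and let $(W,\beta)$ attain $\ell(X,y)$. If $(\beta y,z)\in E_W$, then the same bound for $X'$ has the same first entry and a smaller second entry. Otherwise $(y,\pi z)\in\beta^*W^\flat$. This point is not in $X'^\flat$, and $X'^\flat\subseteq\beta^*W^\flat$ by \eqref{eq:flat}. So the bound $(X',1_Y)$ for $X'$ has a smaller first entry.
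\end{proof}

\section{Ordering the finite subsets of $\Omega$}\label{sec:order}

\subsection{The Ordering Theorem}
\begin{thm}[Ordering Theorem]\label{thm:order}
Suppose that $H$ satisfies $(\star)$. Then one can choose a linear order on each finite subset of $\Omega$ so that the following holds. For all finite subsets $A_1,A_2,\ldots$ with labellings $\lambda_1,\lambda_2,\ldots$, there are $i<j$ and $g\in H$ such that $g$ restricts to an order-preserving map $A_i\to A_j$ with $\lambda_i\le\lambda_j\circ g$.
\end{thm}

The orders on different subsets need not be compatible. They will come from binary trees of bounded width.

We may assume that $\Omega$ is infinite. By $(\star)$, $H$ has finitely many orbits on each $\Omega^n$. Taking these orbits as relations makes $\Omega$ a structure with quantifier elimination, in which every isomorphism between finite subsets is induced by $H$. We work in a monster model of its theory; see \cite{Sim} for the basic facts about indiscernible sequences. Every finite subset of this model embeds in $\Omega$. We write $\bar u\equiv_C\bar v$ if the tuples $\bar u$ and $\bar v$ have the same type over $C$.

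An upward closed subset of a wqo is generated by finitely many elements. So $(\star)$ has the following consequence.
\begin{itemize}
\item[(B)] Fix $m$, and consider a property of pairs $(A,\bar c)$, with $A$ finite and $\bar c\in A^m$, that passes upwards along embeddings. There is an $s$ such that, whenever $(A,\bar c)$ has the property, so does $(A',\bar c)$ for some $A'\subseteq A$ of size at most $s$.
\end{itemize}
Apply this to the property that $a$ and $a'$ have different types over $A\sm\{a,a'\}$. It shows that two elements with different types over a finite set have different types over a subset of bounded size. By induction on the length of a tuple, we obtain an integer $r\ge2$ such that \emph{the type of a tuple is determined by the types of its subtuples of length at most $r$}. We fix $r$. Tuples may have repeated entries.

\subsection{Widths}
For disjoint sets $B$ and $C$, let $\tau(B,C)$ be the number of types over $C$ realised in $B^r$. It is monotone in both arguments. Inside a given finite set $A$, the \emph{width} of $S\subseteq A$ is $\tau(S)=\tau(S,A\sm S)$.

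A set $F\subseteq S$ \emph{represents} $S$ if $\tau(F,A\sm S)=\tau(S)$. A set $G\subseteq A\sm S$ is a \emph{base} for $S$ if $\tau(S,G)=\tau(S)$. By the choice of $r$, the type over a base of any tuple from $S$ determines its type over $A\sm S$. Likewise, a set that represents $S$ is a base for $A\sm S$. A set of width $k$ has a base of size at most $rk^2$.

\begin{lm}\label{lm:uncross}
Let $D,S\subseteq A$.
\begin{enumerate}
\item If $S$ has a base disjoint from $D$, then $\tau(D\cap S)\le\tau(D)$. If equality holds, then $D\cap S$ represents $D$.
\item If $S\cap D$ represents $S$, then $\tau(D\cup S)\le\tau(D)$. If equality holds, then $D$ has a base disjoint from $S$.
\item If $S\sm D$ represents $S$, then $\tau(D\sm S)\le\tau(D)$. If equality holds, then $D\sm S$ represents $D$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), let $\bar u\equiv_{A\sm D}\bar u'$ be tuples from $D\cap S$, and let $\bar x$ enumerate $S\sm D$. Then $\bar u\bar x$ and $\bar u'\bar x$ have the same type over the base, hence over $A\sm S$. Thus $\tau(D\cap S)=\tau(D\cap S,A\sm D)$, which gives both assertions.

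For (2), take an $r$-tuple from $D\cup S$, and replace its subtuple in $S$ by a tuple from $S\cap D$ of the same type over $A\sm S$. This shows that $\tau(D\cup S)=\tau(D,A\sm(D\cup S))$, which again gives both assertions. Finally, (3) is (1) applied to $A\sm S$.
\end{proof}

\begin{lm}\label{lm:cut}
For each $k\geq1$ there is an $N$ with the following property. If $D_1\subseteq\cdots\subseteq D_N\subseteq A$ and $\tau(D_i,A\sm D_j)=k$ for all $i<j$, then some $S$ with $D_1\subseteq S\subseteq D_N$ has width $k$.
\end{lm}

\begin{proof}
Choose $F\subseteq D_1$ and $G\subseteq A\sm D_N$ of size at most $rk^2$ with $\tau(F,G)=k$. Let $\mathcal L$ be the family of sets $S$ with $F\subseteq S\subseteq A\sm G$ and $\tau(S)\le k$. Each member has width $k$, is represented by $F$ and has base $G$. By Lemma~\ref{lm:uncross}, $\mathcal L$ is closed under unions and intersections.

Let $F'\subseteq D_1$ and $G'\subseteq A\sm D_N$ be obtained from $F$ and $G$ by adding at most one element to each. It suffices to find a member of $\mathcal L$ that contains $F'$ and avoids $G'$. Suppose that there is none. By (B), there is a set $A'$ with $F'\cup G'\subseteq A'\subseteq A$, of size bounded in terms of $k$, such that $\tau(S,A'\sm S)>k$ whenever $F'\subseteq S\subseteq A'\sm G'$. If $N$ is large, then $A'$ misses some $D_{j+1}\sm D_j$. But then $S=A'\cap D_j$ has $\tau(S,A'\sm S)\le\tau(D_j,A\sm D_{j+1})=k$.
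\end{proof}

\subsection{Indiscernible sequences}
\begin{prop}\label{prop:TD}
Let $I$ and $J$ be indiscernible sequences of tuples, indexed by $\QQ$.
\begin{itemize}
\item[(T)] If $I$ is indiscernible over each element of a set, then it is indiscernible over that set.
\item[(D)] If $I$ and $J$ are mutually indiscernible and $x$ is an element, then $I$ or $J$ is indiscernible over $x$.
\end{itemize}
\end{prop}

\begin{proof}
These properties follow from endless indiscernible triviality and dp-minimality. By \cite[Proposition 3.11, with the corrigenda]{BL}, both hold unless there is a \emph{pre-coding configuration}. This consists of a formula $\varphi$, a sequence $(\bar d_s)_{s\in\QQ}$ indiscernible over the parameters of $\varphi$, and elements $c_{st}$ for $s<t$, such that
\begin{equation}\label{eq:precode}
\varphi(\bar d_s,\bar d_t,c_{st}),\qquad\neg\varphi(\bar d_s,\bar d_v,c_{st})\text{ for }v>t,\qquad\neg\varphi(\bar d_u,\bar d_t,c_{st})\text{ for }u<s.
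\end{equation}
Suppose that one exists. Naming finitely many constants preserves $(\star)$. So we may assume that $\varphi$ has no parameters and that no coordinate $d_s^\rho$ of $\bar d_s$ is constant in $s$. Let $E$ be the set of all $d_s^\rho$ and $c_{st}$. By Ramsey's theorem and compactness, we may assume that $\Aut(\QQ)$, acting on indices, acts on $E$ by type-preserving maps. Each element of $E$ has a well-defined set of indices, since $c_{st}$ depends on both $s$ and $t$ by \eqref{eq:precode}.

For tuples $\bar u,\bar v$ from $E$, let $\bar u*\bar v$ be their concatenation after $\bar u$ has been translated so that its indices precede those of $\bar v$. It is well defined up to $\Aut(\QQ)$. Write $\bar u\approx\bar u'$ if $\bar p*\bar u*\bar q\equiv\bar p*\bar u'*\bar q$ for all tuples $\bar p,\bar q$ from $E$. This equivalence relation is compatible with $*$. Call $S\subseteq E$ \emph{movable} if $\bar u\bar v\approx\bar u*\bar v$ for all $\bar u$ from $S$ and $\bar v$ from $E\sm S$.

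\emph{Step 1: movable sets are closed under arbitrary unions and intersections.} Let $S,S'$ be movable, and take $\bar u_1,\ldots,\bar u_4$ from $S\cap S'$, $S\sm S'$, $S'\sm S$ and $E\sm(S\cup S')$. Then
\[\bar u_1\bar u_2\bar u_3\bar u_4\approx(\bar u_1\bar u_2)*(\bar u_3\bar u_4)\approx\bar u_1*\bar u_2*\bar u_3*\bar u_4.\]
The same formula with $\bar u_1$ or $\bar u_4$ empty shows that this is equivalent to $\bar u_1*(\bar u_2\bar u_3\bar u_4)$ and to $(\bar u_1\bar u_2\bar u_3)*\bar u_4$. So $S\cap S'$ and $S\cup S'$ are movable. The general case follows because movability is a closed condition in $2^E$.

\emph{Step 2: for each $\rho$, some movable set contains $d_0^\rho$ but not $d_1^\rho$.} By compactness of $2^E$, it suffices to meet the requirement for tuples $\bar u,\bar v$ from a given finite set $U\subseteq E$ containing these two elements. After rescaling, the indices of $U$ are integers in $[-L,L]$ for some $L\ge2r$, and the two elements are $d_0^\rho$ and $d_e^\rho$ with $e>0$.

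For large $n$, let $A$ consist of the elements of $E$ whose indices are integers in $[0,n]$ differing by at most $2L$. Let $D_m\subseteq A$ consist of those with all indices at most $m$. If $m'\ge m+2L$, then the indices in $D_m$ precede those in $A\sm D_{m'}$. So $\tau(D_m,A\sm D_{m'})$ is at most the number of orbits of $\Aut(\QQ)$ on $E^r$, which is finite.

By Ramsey's theorem and Lemma~\ref{lm:cut}, for large $n$ there are multiples $m_1<\cdots<m_{N+1}$ of $10L$ in $[10L,n-10L]$ and a set $S$ with
\[D_{m_1}\subseteq S\subseteq D_{m_N},\qquad\tau(S)=\tau(D_{m_1},A\sm D_{m_{N+1}}).\]
Then $A\sm D_{m_{N+1}}$ is a base for $S$, and its indices follow those in $S$. Hence tuples from $S$ in the same $\Aut(\QQ)$-orbit have the same type over $A\sm S$.

Let $i\in[m_1,m_N]$ be maximal with $d_i^\rho\in S$, and translate $U$ by $i$. Take $\bar u$ from $U\cap S$ and $\bar v$ from $U\sm S$. To test $\bar u\bar v\approx\bar u*\bar v$, it suffices to use $\bar p,\bar q$ of length at most $r$. We may place these in $A$ with indices in $[0,2L]$ and $[n-2L,n]$, respectively. Let $\bar u'$ be a translate of $\bar u$ with integer indices in $[3L,5L]$. Then $\bar p\bar u$ and $\bar p\bar u'$ are tuples from $S$ in the same orbit, so $\bar p\bar u\bar v\bar q\equiv\bar p\bar u'\bar v\bar q$, as required.

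\emph{Step 3: for all $\rho,\rho'$, some movable set contains $d_0^\rho$ but not $d_1^{\rho'}$.} Suppose not. By symmetry, every movable set containing $d_s^\rho$ then contains $d_t^{\rho'}$ for all $t>s$. The smallest movable set containing $d_0^{\rho'}$ contains no $d_t^{\rho'}$ with $t>0$, by Step~2, and hence no $d_s^\rho$. The union $S$ of its images under $\Aut(\QQ)$ is movable and invariant. It contains every $d_t^{\rho'}$ and no $d_s^\rho$.

For $\bar u$ from $S$, $\bar v$ from $E\sm S$ and $\sigma\in\Aut(\QQ)$ we have $\bar u\bar v\approx\bar u*\bar v\approx(\sigma\bar u)\bar v$. Taking $\sigma\bar u$ to the right of $\bar v$ shows that $E\sm S$ is movable, a contradiction.

By Steps~1 and~3, some movable set $S$ contains all of $\bar d_0$ and none of $\bar d_1$. If $c_{01}\in S$, then $\bar d_0\bar d_1c_{01}\equiv\bar d_0\bar d_2c_{01}$. Otherwise $\bar d_0\bar d_1c_{01}\equiv\bar d_{-1}\bar d_1c_{01}$. Both contradict \eqref{eq:precode}.
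\end{proof}

\subsection{Blocks}
A \emph{line} is a nonconstant indiscernible sequence of elements, indexed by $\QQ$. Its \emph{block} $B(I)$ is the set of elements over which the line $I$ is not indiscernible, and $C(I)$ is the complement. Note that $I\subseteq B(I)$. By (T), $I$ is indiscernible over $C(I)$.

\begin{lm}\label{lm:blocks}
\begin{enumerate}
\item There is a constant $c$ with $\tau(B(I),C(I))\le c$ and $\tau(C(I),B(I))\le c$ for all lines $I$.
\item Let $I,J$ be lines, with $J$ indiscernible over $I$. If $I$ is indiscernible over $J$, then $B(I)\cap B(J)=\emptyset$. Otherwise $B(J)\subseteq B(I)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The type of a line is determined by $r$ of its terms, so there are finitely many lines up to automorphism. It therefore suffices to show that $\tau(C(I),B(I))$ is finite; a finite set of representatives then bounds the other number.

Suppose that $\bar c_1,\bar c_2,\ldots\in C(I)^r$ have distinct types over $B(I)$. For $i<j$ there is an increasing tuple $\bar a$ of $2r^2$ terms of $I$ with the following property: for some $r$-tuple $\bar b$ we have $\bar c_i\bar b\not\equiv\bar c_j\bar b$, and $\bar a$ is not indiscernible over any entry of $\bar b$. This is a property of the type of $\bar c_i\bar c_j\bar a$, so it holds for every increasing $\bar a$ of that length.

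Extract from the $\bar c_i$ a sequence $J$, indexed by $\QQ$ and indiscernible over $I$. Then $I$ and $J$ are mutually indiscernible, and $J$ is not indiscernible over some $\bar b\in B(I)^r$. By (T), $J$ is not indiscernible over some entry of $\bar b$. This contradicts (D).

(2) The first case is (D). In the second case, some term of $J$ lies in $B(I)$ by (T), and hence all do. Suppose that $x\in B(J)\cap C(I)$. Choose disjoint open intervals $J_1,J_2,\ldots$ of $J$. An automorphism fixing $I$ and taking $J$ onto $J_n$ takes $x$ to an element $x_n\in B(J_n)\cap C(I)$. The blocks $B(J_n)$ are disjoint by (D), so the $x_n$ have distinct types over $J\subseteq B(I)$. This contradicts (1).
\end{proof}

\begin{lm}\label{lm:cover}
For each $e$ there is an $N$ with the following property. If $A_0$ and $G$ are disjoint finite sets and $|G|\le e$, then $A_0$ is covered by at most $N$ pairwise disjoint singletons and blocks, all disjoint from $G$.
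\end{lm}

\begin{proof}
There is an $N_0$, depending only on $e$, such that:
\begin{itemize}
\item among any $N_0$ distinct elements, two lie on a line that is indiscernible over $G$;
\item among any $N_0$ lines that are mutually indiscernible over $G$, two are the rows $J_0,J_1$ of an array $(J_i)_{i\in\QQ}$ whose rows are mutually indiscernible over $G$ and form an indiscernible sequence over $G$.
\end{itemize}
Indeed, whether a pair extends in this way depends only on the type of $G$ together with the two elements, or with $r$ terms of each line. So failure to extend is a first-order condition. If there were arbitrarily large families in which no pair extends, then Ramsey's theorem and compactness would give a line or an array as above in which no pair extends, which is absurd.

Take a cover with the fewest members, and suppose that it has at least $2N_0$. We claim that some block $B(I)$ avoids $G$ and contains two members. This is clear if the cover has $N_0$ singletons. Otherwise it has $N_0$ blocks, whose lines are mutually indiscernible over $G$ by (T), and we obtain an array.

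Append a last term $b_i$ to each row $J_i$, preserving both indiscernibility properties. The line $I'=(b_i)$ is indiscernible over $G$, and each $J_i$ is indiscernible over $I'$. By symmetry, $I'$ is indiscernible over all of the rows or over none. In the latter case, take $I=I'$ and use Lemma~\ref{lm:blocks}(2).

In the former case, $I'$ is indiscernible over $G\cup\bigcup_iJ_i$ by (T). Take a lexicographically increasing tuple $a_1,\ldots,a_m$ from the array, with $a_s$ in row $i_s$, and choose $i_m<l_1<\cdots<l_m$. For $s=m,\ldots,1$ in turn, replace $a_s$ by $b_{i_s}$ and then by $b_{l_s}$. The first replacement preserves the type over $G$ by mutual indiscernibility of the extended rows, and the second by indiscernibility of $I'$. So all such tuples have the same type over $G$. The concatenation $I$ of $J_0$ and $J_1$ is therefore a line as claimed.

Let $X$ be the union of $G$ with the part of $A_0$ covered by the two members. The lines of the remaining blocks are mutually indiscernible over $X$. By extracting indiscernibles and applying an automorphism over $X$, we can replace $I$ by a line of the same type over $X$ over which they all remain indiscernible. By Lemma~\ref{lm:blocks}(2), each remaining member of the cover is now contained in $B(I)$ or disjoint from it. Thus $B(I)$ and the remaining members disjoint from it form a smaller cover, a contradiction.
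\end{proof}

\subsection{Trees}
A \emph{tree} on a nonempty finite set $A$ is a family of subsets, called \emph{nodes}, obtained by splitting $A$ into two nonempty \emph{children}, and continuing until only singletons remain.

\begin{lm}\label{lm:width}
There is an $n$ such that every nonempty finite set $A$ has a tree whose nodes have width at most $n$.
\end{lm}

\begin{proof}
Enlarge $c$ so that it bounds the number of types of $r$-tuples; then $\tau(A)\le c$. Let $D\subseteq A$ have width at most $c$ and at least two elements. Choose $z\in D$ and a base $G$ for $D$ of size at most $rc^2$. Apply Lemma~\ref{lm:cover} to $D\sm\{z\}$ and $G\cup\{z\}$. Together with $\{z\}$, this partitions $D$ into at most $N+1$ proper subsets, each a singleton or of the form $D'=D\cap B(I)$.

As $G$ is a base for $D$, the type over $G\cup(D\sm D')\subseteq C(I)$ of a tuple from $D'$ determines its type over $A\sm D'$. So all parts have width at most $c$. Any union of parts has width at most $((N+1)c)^r$, since the subtuples in the different parts can be replaced by equivalent ones one at a time. Split off the parts successively, and repeat the construction inside each of them.
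\end{proof}

Give each node of a tree its width as weight, and give each parent--child pair the smaller of its two widths. Compare trees lexicographically by the number of times each weight occurs, starting with the largest weight. For each $A$, fix a minimal tree $\cT_A$. Its nodes have width at most $n$. Call two nodes $D\subseteq D'$ \emph{linked} if
\[\tau(D)=\tau(D')=\tau(D,A\sm D').\]

\begin{lm}\label{lm:linked}
There is an $N$, independent of $A$, with the following property. Let $D_1\subsetneq\cdots\subsetneq D_N$ be nodes of $\cT_A$ of width $k$, and suppose that all nodes between $D_1$ and $D_N$ have width at least $k$. Then two of the $D_i$ are linked.
\end{lm}

\begin{proof}
Suppose not. By Ramsey's theorem and Lemma~\ref{lm:cut}, after passing to a subchain we have a set $S$ with $D_1\subseteq S\subseteq D_N$ and $\tau(S)=\tau(D_1,A\sm D_N)<k$. Every such $S$ is represented by $D_1$ and has base $A\sm D_N$.

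Say that two sets \emph{cross} if they meet and neither contains the other. Choose $S$ crossing as few nodes as possible. A crossed node $D$ either lies between $D_1$ and $D_N$, or is contained in $D_N\sm D_1$. Define its \emph{replacements} to be $D\cap S$ and $D\cup S$ in the first case, and $D\cap S$ and $D\sm S$ in the second.

By Lemma~\ref{lm:uncross}, the replacements have width at most $\tau(D)$. In fact they have smaller width. For if equality held for $D\cap S$, $D\cup S$ or $D\sm S$, then Lemma~\ref{lm:uncross} with the roles exchanged would show that $S\cup D$, $S\cap D$ or $S\sm D$, respectively, has width at most $\tau(S)$. That set lies between $D_1$ and $D_N$. It crosses neither $D$ nor any node that $S$ does not cross, contrary to the choice of $S$.

Form a new tree from the nonempty sets among
\[D\cap S\ \ (D\in\cT_A),\qquad D\sm S\ \ (D\in\cT_A,\ D\cap D_1=\emptyset),\qquad D\cup S\ \ (D\in\cT_A,\ D\supseteq D_1).\]
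This is the restriction of $\cT_A$ to $D_1\cup(A\sm S)$, with the subtree at $D_1$ replaced by the restriction of $\cT_A$ to $S$. Its nodes are $S$, the uncrossed old nodes and the replacements.

Let $j$ be the maximum of $k$ and the widths of the crossed nodes. Then $S$ and all replacements have width less than $j$. If a crossed node lies between two uncrossed nodes, then so does one of its replacements. Hence every node or pair of weight at least $j$ in the new tree was already present in $\cT_A$.

At least one such node or pair has been lost. This is clear if some crossed node has width $j$. Otherwise $j=k$ and no node between $D_1$ and $D_N$ is crossed. Then $S$ lies strictly between two consecutive such nodes, and that pair is lost. This contradicts the minimality of $\cT_A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}
\begin{proof}
Declare one child of each non-singleton node of $\cT_A$ to be the left child, and order $A$ from left to right.

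For a node $D$ of width $k$, let $D=E_0\subsetneq E_1\subsetneq\cdots\subsetneq E_m$ be the nodes of width $k$ met on the way to the root before any node of smaller width. Let $b(D)$ count the consecutive pairs in this list that are not linked. If $E_i$ and $E_j$ are linked, then so are all consecutive pairs between them. Hence $b(D)<N$ by Lemma~\ref{lm:linked}. Order the finitely many possible values of $w(D)=(\tau(D),b(D))$ lexicographically, and rename them $0,\ldots,M-1$.

Working down from the root, choose surjections $\chi_D:D^r\to\{1,\ldots,\tau(D)\}$ whose fibres are the types over $A\sm D$. When $E_1$ exists and is linked to $D$, take $\chi_D$ to be the restriction of $\chi_{E_1}$.

Now let the sequence $(A_i,\lambda_i)$ be given; we may assume that no $A_i$ is empty. For nodes $D,D'$ in the disjoint union of the trees $\cT_{A_i}$, write $D\le D'$ if there is an order-preserving embedding $D\to D'$ that weakly increases labels and carries $\chi_D$ to $\chi_{D'}$. It suffices to show that $\le$ is a wqo. It has two properties.
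\begin{enumerate}
\item If $D$ is a descendant of $D'$ with $w(D)=w(D')$, and $w\ge w(D)$ on all nodes between them, then $D\le D'$.
\item If the children of the nodes in a set $\cX$ form a wqo, then $\cX$ is a wqo.
\end{enumerate}
In (1), $D'$ is some $E_i$ and all steps from $D$ to $D'$ are linked, so the inclusion is a suitable embedding.

For (2), singleton nodes form a wqo, so consider a node $D$ with two children. The type and the $\chi_D$-value of a tuple in $D^r$ are determined by which entries lie in which child and by the $\chi$-values of the two subtuples, padded to length $r$. Only finitely many tables can describe this dependence. If two nodes have the same table, then suitable embeddings between their left children and between their right children combine to a suitable embedding between the nodes. This proves (2).

The rest is the lemma on trees, whose proof we include. For a set $\cX$ of nodes, let $\partial_j\cX$ consist of the nodes that, for some $D\in\cX$, are maximal among the proper descendants of $D$ with $w<j$. We show by downward induction on $j$ that $\cX$ is a wqo whenever $\partial_j\cX$ is. For $j=M$ this is (2), and the case $j=0$ finishes the proof.

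Assume the statement for $j+1$, and let $\partial_j\cX$ be a wqo. Let $\cY$ consist of the nodes with $w=j$ that are proper descendants of a node of $\cX$, with $w\ge j$ on all nodes strictly between. As $\partial_{j+1}\cX\subseteq\cY\cup\partial_j\cX$, it suffices to show that $\cY$ is a wqo.

If it is not, choose a bad sequence $Y_1,Y_2,\ldots$ in $\cY$, successively minimising $|Y_1|,|Y_2|,\ldots$. Let $\cY'$ be the set of $Y'\in\cY$ such that, for some $i$, $Y'$ is a proper descendant of $Y_i$ and $Y'\le Y_i$. Then $\cY'$ is a wqo. Indeed, a bad sequence in $\cY'$ has a tail whose first term has the least index $i$ in that tail, and prefixing $Y_1,\ldots,Y_{i-1}$ to the tail contradicts minimality. By (1),
\[\partial_{j+1}\{Y_1,Y_2,\ldots\}\subseteq\cY'\cup\partial_j\cX.\]
So $\{Y_1,Y_2,\ldots\}$ is a wqo by the induction hypothesis, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

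\begin{proof}[Proof of the Main Theorem]
\emph{Sufficiency.} Extension of scalars is surjective on points, and it preserves $\GL$-stability because $K$ is infinite. So we may assume that $K$ is algebraically closed and that $Z=P_\infty$. Fix a gauge on $P$, and order the finite subsets of $\Omega$ as in Theorem~\ref{thm:order}.

Let $X\subseteq P_\infty^\Omega$ be closed and $H\times\GL$-stable. For a finite $A\subseteq\Omega$, the closures of the projections of $X$ to the spaces $P(K^n)^A$ form a closed subset $X(A)$ of the functor $P^A$, since invertible matrices are dense among all matrices. These subsets determine $X$. If $g\in H$ and $gA\subseteq B$, then the associated projection maps $X(B)$ into $X(A)$.

Suppose that $X_1\supsetneq X_2\supsetneq\cdots$ is an infinite chain of such subsets. By Proposition~\ref{prop:standard}(1), there are finite sets $A_i$ with labellings $\lambda_i$ that are standard for $X_i(A_i)$ but not for $X_{i+1}(A_i)$. Take $i<j$ and $g$ as in Theorem~\ref{thm:order}. The projection associated to $g$ maps $X_j(A_j)$ into $X_j(A_i)\subseteq X_{i+1}(A_i)$. By Proposition~\ref{prop:standard}(2), $\lambda_i$ is standard for $X_{i+1}(A_i)$, a contradiction.

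\emph{Necessity.} Suppose that $Z\subseteq P_\infty$ has at least three points and that $Z^\Omega$ is Noetherian. As $Z$ contains its projection to $P_0$, it has a closed point $z_0$ fixed by $\GL$. Fix a finite $F\subseteq\Omega$. For each finite $A\supseteq F$ with $|A|>2|F|$, we define a $\GL$-stable open set $O_A\subseteq Z^\Omega$ and a point $p_A\in O_A$ with values in an extension field of $K$. The components of $p_A$ outside $A$ will be $z_0$.
\begin{itemize}
\item If $Z$ is finite, then it is discrete and $\GL$ acts trivially. Choose two further points $z_1,z_2$. Let $p_A$ be $z_1$ on $F$ and $z_2$ on $A\sm F$, and let $O_A$ be defined by these conditions on $A$.
\item If $Z$ is infinite, choose further distinct points $z_*$ and $z_f$ for $f\in F$. Let $p_A$ be $z_f$ at $f$ and $z_*$ on $A\sm F$. Let $O_A$ be defined by $p(a)\ne z_0$ for $a\in A$, and $p(f)\ne p(a)$ for $f\in F$ and $a\in A\sm F$.
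\end{itemize}
In both cases, $p_B\circ g\in O_A$ implies $gA\subseteq B$ and $gF=F$. In the second case, this is because some $a\in A\sm F$ has $ga\notin F$, and so $p_B(ga)=z_*$.

For any sequence of such sets $A_i$, the ascending chain of open sets $\bigcup_{i\le m}H\cdot O_{A_i}$ stabilises. Hence there are $i<j$ and $g\in H$ with $gA_i\subseteq A_j$ and $gF=F$. The case $F=\emptyset$ shows that $H$ has finitely many orbits on each $\Omega^n$, so the restriction $|A|>2|F|$ can be dropped. Thus the finite sets containing $F$ form a wqo under the setwise stabiliser of $F$.

Now let $A_1,A_2,\ldots$ be arbitrary. After passing to a subsequence, $A_i\cap F$ is constant and there are $g_i\in H$ with $g_iF=F$ and $g_i(A_i\cup F)\subseteq A_{i+1}\cup F$. Two of the products $g_{i-1}\cdots g_1$ induce the same permutation of $F$. So for some $i<j$, the element $g_{j-1}\cdots g_i$ lies in $H_F$ and maps $A_i$ into $A_j$. This is $(\star)$.
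\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Put $\Omega=\bigsqcup_i\Omega_i$ and $H=\prod_iH_i$, and embed all $Z_i$ in one $P_\infty$. It suffices to treat $P_\infty^\Omega$.

The proof of sufficiency above needs the conclusion of Theorem~\ref{thm:order} only for a cofinal family of finite subsets. For $\mathrm{Inc}$ it holds for the sets $\{1,\ldots,n\}$, by Higman's lemma and because increasing maps between these sets extend to $\NN$. It passes to $H$ by concatenating the orders, since a finite product of wqos is a wqo. This settles the case $\Gamma=\GL$.

For the other groups, let $Q(V)\subseteq V\otimes V$ consist of the alternating or the symmetric tensors, respectively. For even $n$, let $q_n\in Q(K^n)$ be the standard nondegenerate tensor, with stabiliser $\Gamma_n$. Let $X\subseteq P_\infty^\Omega$ be closed and $H\times\Gamma$-stable. For a finite $A\subseteq\Omega$, let $X_n(A)$ be the closure of its projection to $P(K^n)^A$, and put
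\[X_n^+(A)=\overline{\GL_n\cdot(\{q_n\}\times X_n(A))}\subseteq Q(K^n)\times P(K^n)^A.\]
The orbit map of $q_n$ is faithfully flat onto the open set of nondegenerate tensors, and $X_n(A)$ is $\Gamma_n$-stable. So the set under the bar is already closed over that open set, and the fibre of $X_n^+(A)$ over $q_n$ is $X_n(A)$.

By Witt's theorem, for even $m\ge n$ a general linear map $K^m\to K^n$ is an element of $\Gamma_m$, followed by the projection, followed by an element of $\GL_n$. Hence $X_m^+(A)$ projects into $X_n^+(A)$. These sets therefore define a closed, $H\times\GL$-stable subset $X^+\subseteq Q_\infty\times P_\infty^\Omega$ whose fibre over $(q_n)_n$ is $X$. The map $X\mapsto X^+$ is injective and preserves inclusions. Finally, $Q_\infty\times P_\infty^\Omega$ is Noetherian by the case $\Gamma=\GL$, applied with an additional one-point index set.
\end{proof}

\end{document}
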